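\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\R{\mathbf{R}}
\newcommand\PP{\mathbf{P}}
\newcommand\EE{\mathbf{E}}
\newcommand\one{\mathbf{1}}
\newcommand\ind[1]{\mathbf{1}_{\{#1\}}}
\newcommand\X{\mathcal{X}}
\newcommand\hX{\hat{\mathcal{X}}}
\newcommand\Lc{\mathcal{L}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Qc{\mathcal{Q}}
\newcommand\Bc{\mathcal{B}}
\newcommand\Cc{\mathcal{C}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Ass}{Assumption}
\renewcommand\theAss{\Alph{Ass}}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

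\title{Extinction time and quasi-stationary distribution of a randomly
switched SIS epidemic: a proof by test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Prodhomme and Strickler on a multitype
SIS epidemic in a population of size $K$, driven by a finite environment whose
switching rates may depend on the epidemic. Let $\Lambda$ be the top Lyapunov
exponent of the linearised limiting system. When $\Lambda>0$, the mean
extinction time is $K^{p^*+o(1)}$ for an exponent $p^*\in(0,+\infty]$ determined
by the negative moments of that system, and the limit points of the
quasi-stationary distributions are stationary laws that do not charge the
extinction set. When $\Lambda<0$, the extinction time is $O(\log K)$ and the
quasi-stationary distributions collapse onto the extinction set. The proof
applies the generator of the finite chain to one explicit test function, a time
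integral of a moment of the linearised system. Taylor's formula gives a drift
inequality valid down to a bounded number of infectives, from which we derive
all the estimates. We use no coupling with the limiting process, no
concentration inequality and no decomposition into excursions.
\end{abstract}

\section{Introduction}

Lajmanovich and Yorke \cite{LY} described a disease without immunity, spreading
among $d$ groups, by the system
\begin{equation}\label{eq:LY}
\dot x_i=(1-x_i)\sum_{j=1}^d B_{ij}x_j-D_ix_i,\qquad 1\le i\le d,
\end{equation}
where $x_i$ is the infected fraction of group $i$, the contact matrix $B$ is
nonnegative and irreducible, and $D_i>0$. They showed that the linearisation at
$0$ decides whether the disease vanishes or settles at an endemic equilibrium.

Two kinds of noise have since been added to this picture. In a population of
finite size $K$, infections and recoveries are random and the disease always
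disappears. It does so after a time which is logarithmic in $K$ below the
threshold and exponential above it; see \cite{AD} for one group, and \cite{CCM}
for related multitype models and their quasi-stationary distributions (QSD).
Alternatively, one may keep an infinite population and let the coefficients
$(B^\xi,D^\xi)$ follow a Markov chain $\Xi$ with irreducible rate matrix $Q$ on
a finite set $E$. This gives a piecewise deterministic Markov process (PDMP)
$(X,\Xi)$ in the sense of \cite{Dav}. Bena\"im and Strickler \cite{BS} proved
that its threshold is the sign of
\[
\Lambda=\lim_{t\to\infty}\frac1t\log\norm{Y_t},\qquad\text{where }\
\dot Y_t=\big(B^{\Xi_t}-\mathrm{Diag}(D^{\Xi_t})\big)Y_t .
\]
In particular, if $\Lambda>0$, the PDMP has a unique stationary law $\mu^*$
under which $X\neq0$ almost surely.

When both noises are present, a long run of unfavourable environments can bring
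the epidemic down to a few individuals. Baca\"er \cite{Bac} predicted that the
extinction time of a one-group model is then a power of $K$. Prodhomme and
Strickler \cite{PS} proved this for any number of groups. A related study of
one-dimensional diffusions is \cite{HQSY}.

The purpose of this paper is to give a simpler proof of the two main theorems of
\cite{PS}. We state them first for the model attached to \eqref{eq:LY}. Group
$i$ has $K_i$ members, with $\sum_iK_i=K$ and $K_i/K\to\alpha_i>0$. If each
group $j$ contains $n_j$ infectives and the environment is $\xi$, then $n_i$
increases by one at rate $(K_i-n_i)\sum_jB^\xi_{ij}n_j/K_j$ and decreases by one
at rate $D_i^\xi n_i$. Let $\tau^K$ be the time at which the last infective
recovers.

\begin{The}[\cite{PS}, Theorem 1.2]\label{th:intro1}
The following bounds hold for all large $K$, all $t\ge0$ and every initial state
with $n\ge1$ infectives. The constants are positive and do not depend on $K$,
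$t$ or the initial state.
\begin{enumerate}
\item If $\Lambda>0$, there is $p^*\in(0,+\infty]$ such that, for each
$p\in(0,p^*)$,
\[
\PP(\tau^K>t)\ge e^{-C_1'/n^p}\,e^{-C_1t/K^p},
\qquad \EE(\tau^K)\ge e^{-C_1'}K^p/C_1 .
\]
\item If $\Lambda>0$ and $p^*<\infty$, then for each $p>p^*$,
\[
\PP(\tau^K>t)\le C_2'\,e^{-C_2t/K^p},\qquad \EE(\tau^K)\le C_2'K^p/C_2 .
\]
\item If $\Lambda<0$, then
\[
\PP(\tau^K>t)\le C_3'\,e^{-C_3t/\log K},\qquad \EE(\tau^K)\le C_3'\log(K)/C_3 .
\]
\end{enumerate}
\end{The}

The exponent $p^*$ is identified in Theorem \ref{th:g}. Next, let $\mu^K$ be the
QSD of the process formed by the infected fractions and the environment, and let
$\lambda^K$ be its extinction rate.

\begin{The}[\cite{PS}, Theorem 1.3]\label{th:intro2}
Let $K\to\infty$.
\begin{enumerate}
\item If $\Lambda>0$, then $\mu^K\to\mu^*$ weakly and
$\log\lambda^K/\log K\to-p^*$.
\item If $\Lambda<0$, then $\mu^K(\cdot\times E)\to\delta_0$ weakly.
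\end{enumerate}
\end{The}

We prove both theorems in the general setting of \cite{PS}, with nonlinear rates
and an environment that reacts to the epidemic. Our numbering and description of
\cite{PS} refer to its arXiv version.

The original proof works with the function $\norm{x}^{-p}$, which has a drift of
the right sign only over a long time step. To carry this drift from the PDMP to
the finite chain, it couples the two processes and bounds their relative
distance by Chernoff inequalities. It then controls overshoots between time
steps and counts excursions. We use instead
\[
V(y,\xi)=\int_0^T\EE\big[\,\norm{Y_t}^{-p}\,\big|\,Y_0=y,\ \Xi_0=\xi\,\big]\,dt ,
\]
with $-\log\norm{Y_t}$ in place of $\norm{Y_t}^{-p}$ when $\Lambda<0$. This
function has a drift of the right sign \emph{infinitesimally}. It is also
smooth, because the $\ell^1$-norm of $Y_t$ is a positive linear form in $y$. The
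passage to the finite chain is therefore one application of Taylor's formula
(Proposition \ref{pro:V}), and the bounds on $\tau^K$ follow from Dynkin's
formula for two convex functions of $V$. A second simplification concerns the
moments of $Y$. Their study in \cite{PS} rests on contraction in Hilbert's
metric and a large deviation bound, which we replace by an elementary positivity
property (Lemma \ref{lem:pos}).

Most of these tools are classical. Integrating a moment in time to obtain a
Lyapunov function goes back to Kats and Krasovskii \cite{KK} and Khasminskii
\cite{Kha}. Baxendale and Stroock \cite{BaS} used homogeneous test functions,
tied to moment Lyapunov exponents \cite{Arn}, to study a nonlinear system near a
fixed point. The use of uniformly positive matrices is in the spirit of
Furstenberg and Kesten \cite{FK}. From \cite{PS} we keep the definition of
$p^*$, the idea behind its finiteness criterion, and the separate treatment of
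states with boundedly many infectives. As in \cite{PS}, where the idea is
attributed to \cite{CV}, we bound moments of the QSD by integrating a drift
inequality. The stationarity of limit points of $(\mu^K)$ and the second part of
Theorem \ref{th:intro2} originate in \cite{Str}. No result of \cite{PS} or
\cite{Str} is used below. Apart from textbook facts, we quote only the
uniqueness of $\mu^*$, which is already needed to state Theorem
\ref{th:intro2}.

Section \ref{sec:model} presents the model and Section \ref{sec:pdmp} constructs
the test functions. The general results are stated in Section \ref{sec:main},
discussed in Section \ref{sec:persp} and proved in Section \ref{sec:proofs}. The
appendix recalls a standard fact about the generator of the PDMP.

\section{Description of the processes}\label{sec:model}

We write $\norm{\cdot}$ for the $\ell^1$-norm, $(e_i)$ for the canonical basis
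of $\R^d$, and $\one=(1,\dots,1)$. Inequalities between vectors or matrices are
entrywise. The positive constants $c,C$ may change from line to line. They may
depend on the model and on parameters fixed beforehand, such as $p$, but never
on $K$, on time or on the state. We write $f\asymp g$ for $cg\le f\le Cg$.

\subsection{Model and assumptions}

The group sizes $K_i\geq1$ are as in the introduction, and we fix $\alpha>0$
such that $K_i\ge\alpha K$ for all $i$ and $K$. Let $\X=[0,1]^d$ and let $\X^K$
be the set of $x\in\X$ such that every $K_ix_i$ is an integer. A hat denotes the
product with $E$, and a subscript $+$ means that $x=0$ is removed; for example
$\hX^K_+=(\X^K\setminus\{0\})\times E$. We call $\{0\}\times E$ the
\emph{extinction set}. The number of infectives in a state of $\hX_+^K$
satisfies
\begin{equation}\label{eq:n}
1\le \sum_iK_ix_i\le K\norm{x}.
\end{equation}
The Markov chain $\hat X^K=(X^K,\Xi^K)$ on $\hX^K$ jumps from $\hat x=(x,\xi)$
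to
\[
\begin{array}{lll}
(x+e_i/K_i,\xi)&\text{at rate }K_i(1-x_i)\,b_i(x,\xi)&\text{(infection)},\\[2pt]
(x-e_i/K_i,\xi)&\text{at rate }K_ix_i\,r_i(x,\xi)&\text{(recovery)},\\[2pt]
(x,\xi'),\ \xi'\ne\xi,&\text{at rate }q(x,\xi,\xi')&\text{(switch)}.
\end{array}
\]
Let $Q(x)=(q(x,\xi,\xi'))_{\xi,\xi'\in E}$ be the corresponding rate matrix,
whose rows sum to zero. The next two assumptions are always in force.

\begin{Ass}\label{ass:A}
The functions $b_i(\cdot,\xi)$ and $r_i(\cdot,\xi)$ are $\Cc^2$ on $\X$, and $Q$
is continuous.
\end{Ass}

\begin{Ass}\label{ass:B}
For all $i$ and $(x,\xi)\in\hX$, we have $b_i(0,\xi)=0$ and $r_i(x,\xi)>0$. The
matrix $(\partial_jb_i(x,\xi))_{i,j}$ is nonnegative and irreducible (positive,
if $d=1$), and $Q(x)$ is irreducible.
\end{Ass}

The extinction set is absorbing and can be reached by recoveries, so its hitting
time $\tau^K$ has finite mean. Define
\[
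F^\xi_i(x)=(1-x_i)b_i(x,\xi)-x_ir_i(x,\xi),\qquad A^\xi=DF^\xi(0).
\]
The off-diagonal entries of $A^\xi$ are the nonnegative numbers
$\partial_jb_i(0,\xi)$. Some results of \cite{PS} require a third assumption.

\begin{Ass}\label{ass:C}
For each $\xi$, the matrix $DF^\xi(x)$ has nonnegative off-diagonal entries on
$[0,1]^d$ and is irreducible on $[0,1)^d$. Moreover $F_i^\xi(sx)<sF_i^\xi(x)$
for all $i$, whenever $s>1$ and $x,sx\in(0,1)^d$.
\end{Ass}

Assumption \ref{ass:C} gives $F^\xi(x)\le F^\xi(\varepsilon x)/\varepsilon$ for
$x\in(0,1)^d$ and $\varepsilon\in(0,1)$. Letting $\varepsilon\to0$ and using
continuity, we obtain
\begin{equation}\label{eq:S}
F^\xi(x)\le A^\xi x\qquad\text{for all }(x,\xi)\in\hX. \tag{S}
\end{equation}
Except for the uniqueness of $\mu^*$, we need only this consequence. The model
of the introduction satisfies all three assumptions, with constant $Q$.

\subsection{Generators}

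The semi-flow $\psi^\xi_t$ of $F^\xi$ preserves $\X$. The PDMP $\hat X=(X,\Xi)$
follows this semi-flow while $\Xi=\xi$, and switches at the rates $Q(X_t)$.
Since $\norm{F^\xi(x)}\le C\norm x$,
\begin{equation}\label{eq:growth}
e^{-Ct}\norm{X_0}\le\norm{X_t}\le e^{Ct}\norm{X_0}.
\end{equation}
Let $(P_t)$ be the semigroup of $\hat X$. Let $\Dc$ be the generator on
$\Cc(\hX)$ of the semigroup $S_tf(x,\xi)=f(\psi_t^\xi(x),\xi)$, and put
$\Qc f(x,\xi)=\sum_{\xi'}q(x,\xi,\xi')f(x,\xi')$. We fix a number
$\bar q>\max_{x,\xi}|q(x,\xi,\xi)|$. The following lemma is standard, and its
proof is recalled in the appendix.

\begin{Lem}\label{lem:core}
The semigroup $(P_t)$ is strongly continuous on $\Cc(\hX)$, with generator
$\Lc=\Dc+\Qc$. The space $\Cc^1(\hX)$ is a core: for each $f$ in the domain of
$\Lc$, there are $f_n\in\Cc^1(\hX)$ with $f_n\to f$ and $\Lc f_n\to\Lc f$
uniformly.
\end{Lem}

For $f$ of class $\Cc^1$, we have $\Lc f=\langle F^\xi(x),\nabla f\rangle+\Qc f$.
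If $\Lc^K$ is the generator of $\hat X^K$, the mean value theorem gives
\begin{equation}\label{eq:cvgen}
\max_{\hX^K}|\Lc^Kf-\Lc f|\underset{K\to\infty}{\longrightarrow}0
\qquad\text{for } f\in\Cc^1(\hX).
\end{equation}
This is the only form of convergence to the PDMP that we use.

\subsection{An estimate near the extinction set}

For $a,\rho>0$, set
\[
\Bc^K_a=\{(x,\xi)\in\hX^K_+:\norm x<a/K\},\qquad
\bar\tau^K_\rho=\inf\{t\ge0:\norm{X^K_t}\ge\rho\}.
\]

\begin{Lem}\label{lem:layer}
Fix $a>0$. For large $K$ and all $\hat x\in\Bc^K_a$, the total jump rate at
$\hat x$ is at most $C$, and
\[
\PP_{\hat x}(\tau^K\le1)\ge c,\qquad \PP_{\hat x}(\bar\tau^K_{a/K}<\infty)\ge c .
\]
\end{Lem}

\begin{proof}
The total jump rate is at most $CK\norm x+\bar q$, and the total recovery rate
is at least $\min_{i,\hat x} r_i(\hat x)>0$. No column of
$(\partial_jb_i(0,\xi))$ vanishes, so $\sum_ib_i(x,\xi)\ge c\norm x$ near $0$.
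By \eqref{eq:n}, the total infection rate is therefore also bounded below on
$\Bc^K_a$. Hence, from any state of $\Bc_a^K$, the probability that the next
jump is a recovery and occurs within time $1/a$ is bounded below. The same holds
for an infection. Fewer than $a$ consecutive recoveries lead to extinction, and
fewer than $a$ consecutive infections lead to $\norm x\ge a/K$.
\end{proof}

\section{Study of the PDMP}\label{sec:pdmp}

\subsection{Linearisation and top Lyapunov exponent}

Let $\sigma$ be a Markov chain on $E$ with rate matrix $Q(0)$, started at $\xi$
under $\PP_\xi$. Let $M_t$ be the nonnegative matrix that solves
$\dot M_t=A^{\sigma_t}M_t$ with $M_0=I$. The linearised PDMP is
$(M_ty,\sigma_t)$, and its generator is
\[
\Lc_0f(y,\xi)=\langle A^\xi y,\nabla f(y,\xi)\rangle
+\sum_{\xi'}q(0,\xi,\xi')f(y,\xi').
\]
Put $\Delta=\{\theta\in\R^d_+:\norm\theta=1\}$. For a large enough constant
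$\kappa$, we have $A^\xi+\kappa I\ge0$ for all $\xi$, and
\begin{equation}\label{eq:kappa}
e^{-\kappa t}\le\norm{M_t\theta}\le e^{\kappa t}\qquad(t\ge0,\ \theta\in\Delta).
\end{equation}

\begin{Lem}\label{lem:pos}
At time $t=d$, we have $c\one\le M_d\theta\le C\one$ for every
$\theta\in\Delta$ and every path of $\sigma$.
\end{Lem}

\begin{proof}
The upper bound follows from \eqref{eq:kappa}. For the lower bound we may take
$\theta=e_j$. The vector $z(t)=e^{\kappa t}M_te_j$ solves
$\dot z=(A^{\sigma_t}+\kappa I)z$, so its coordinates are nondecreasing. Let
$m\in(0,1]$ be a lower bound for the nonzero off-diagonal entries of the
matrices $A^\xi$. Suppose that $z_i(k)\ge\rho$ for all $i$ in a nonempty proper
subset $J$ of $\{1,\dots,d\}$. Each $A^\xi$ is irreducible, so
$\sum_{l\notin J}\dot z_l\ge m\rho$ on $[k,k+1]$. Hence $z_l(k+1)\ge m\rho/d$
for some $l\notin J$. By induction from $J=\{j\}$ and $\rho=1$, all coordinates
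are at least $(m/d)^{d-1}$ from time $d-1$ on.
\end{proof}

Consequently, with deterministic constants,
\begin{equation}\label{eq:harnack}
\norm{M_{d+t}\theta}\asymp\norm{M_{d+t}M_d^{-1}\one}\asymp\norm{M_{d+t}\one}
\qquad(t\ge0,\ \theta\in\Delta).
\end{equation}
By the Furstenberg--Kesten theorem \cite{FK}, $t^{-1}\log\norm{M_t\one}$
converges almost surely to a constant $\Lambda$. This holds for the stationary
chain, hence under each $\PP_\xi$. By \eqref{eq:harnack}, the limit is the same
for $M_t\theta$, and bounded convergence gives
\begin{equation}\label{eq:Lambda}
\frac1t\,\EE_\xi\log\norm{M_t\theta}\underset{t\to\infty}{\longrightarrow}\Lambda
\qquad\text{uniformly in }(\theta,\xi)\in\Delta\times E .
\end{equation}
A law on $\hX$ is called \emph{persistent} if it does not charge the extinction
set. The next result serves only to identify the limit of $\mu^K$.

\begin{The}[{\cite[Theorem 4.12]{BS}}]\label{th:BS}
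If Assumption \ref{ass:C} holds, $Q$ is constant and $\Lambda>0$, then $\hat X$
has exactly one persistent stationary law $\mu^*$.
\end{The}

\subsection{Accessibility}

We say that $0$ is \emph{linearly accessible} if there are finite products
$M=e^{t_kA^{\xi_k}}\cdots e^{t_1A^{\xi_1}}$, with $t_i\ge0$, for which
$\norm{M\one}$ is arbitrarily small. Since $0\le My\le\norm yM\one$ for
$y\ge0$, this is the condition $0\in\Gamma(Y)$ of \cite{PS}. It holds when
$\Lambda<0$, because then $M_t\one\to0$ almost surely.

\begin{Lem}\label{lem:w}
Assume \eqref{eq:S} and that $0$ is linearly accessible. For each $\delta>0$,
there is $w\in\Cc^1(\hX)$ such that $\Lc w\ge2$ on $\{\norm x\ge\delta\}$.
\end{Lem}

\begin{proof}
By \eqref{eq:S} and variation of constants, $\psi^\xi_t(x)\le e^{tA^\xi}x$.
Iterating, we see that every $x\in\X$ is sent into $\{\norm x<\delta\}$ by some
composition of the semi-flows.

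Let $f(x,\xi)=(\delta-\norm x)_+$ and $u=\int_0^\infty e^{-t}P_tf\,dt\ge0$. Then
$\Lc u=u-f$, which can be written as
\[
u=\int_0^\infty e^{-(1+\bar q)t}S_tG\,dt,\qquad G=f+(\Qc+\bar q)u\ge0 .
\]
Suppose that $u(x,\xi)=0$. Then the continuous function $G$ vanishes at
$(\psi_t^\xi(x),\xi)$ for all $t\ge0$. Hence $f(x,\xi)=0$, and
$u(\psi^\xi_t(x),\xi)=0$ for all $t$, and $u(x,\xi')=0$ whenever
$q(x,\xi,\xi')>0$. Since $Q(x)$ is irreducible, the last property shows that the
zero set of $u$ has the form $Z\times E$. The first two show that $Z$ avoids
$\{\norm x<\delta\}$ and is preserved by every semi-flow. So $Z$ is empty, and
$\Lc u=u\ge\min u>0$ on $\{\norm x\ge\delta\}$. By Lemma \ref{lem:core}, we can
take for $w$ a multiple of a $\Cc^1$ approximation of $u$.
\end{proof}

\subsection{Moment Lyapunov exponents}

The following theorem characterises $p^*$. It is the part of
\cite[Theorem 3.4]{PS} that we need, and it is proved in Section
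\ref{sec:proofg}.

\begin{The}\label{th:g}
For each $p\in\R$, the limit
\[
g(p)=\lim_{t\to\infty}\frac1t\log\EE_\xi\norm{M_t\theta}^p
\]
exists, uniformly in $(\theta,\xi)\in\Delta\times E$, and does not depend on
$(\theta,\xi)$. The function $g$ is convex, with $g(0)=0$ and $g'(0)=\Lambda$.
If $\Lambda>0$, then
\[
p^*:=\inf\{p>0:g(-p)>0\}
\]
belongs to $(0,+\infty]$, and $g(-p)$ is negative for $0<p<p^*$ and positive for
$p>p^*$. Moreover, $p^*<\infty$ if and only if $0$ is linearly accessible.
\end{The}

\subsection{The Lyapunov condition}

We treat three cases together:
\begin{center}
(i) $\Lambda>0$ and $0<p<p^*$;\qquad
(ii) $\Lambda>0$ and $p>p^*$;\qquad
(iii) $\Lambda<0$ and $p=0$.
\end{center}
Put $\phi_p(\rho)=\rho^{-p}$ for $p>0$, and $\phi_0(\rho)=-\log\rho$. For
$y\in\R^d_+\setminus\{0\}$, let $u_t(y,\xi)=\EE_\xi\,\phi_p(\norm{M_ty})$. With
$\theta=y/\norm y$, we have
\[
\norm y^p\,(u_T-u_0)(y,\xi)=
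\begin{cases}
\EE_\xi\norm{M_T\theta}^{-p}-1&\text{if }p>0,\\
-\EE_\xi\log\norm{M_T\theta}&\text{if }p=0.
\end{cases}
\]
By Theorem \ref{th:g} and \eqref{eq:Lambda}, we can fix $T>0$ such that this
quantity is everywhere at most $-1/2$ in case (i), and everywhere at least $1/2$
in cases (ii) and (iii). Define
\[
V=4\int_0^Tu_t\,dt .
\]
By \eqref{eq:kappa},
\begin{equation}\label{eq:size}
V(y,\xi)\asymp\norm y^{-p}\ \text{ if }p>0,\qquad
|V(y,\xi)+4T\log\norm y|\le C\ \text{ if }p=0 .
\end{equation}

\begin{Pro}\label{pro:V}
There are $a>0$ and $\eta\in(0,1)$ such that the following holds for all $K$ and
all $\hat x=(x,\xi)\in\hX^K$ with $\norm x\ge a/K$. No jump from $\hat x$ leads
to the extinction set, and $|\Lc^KV(\hat x)|\le C\norm x^{-p}$. If in addition
$\norm x\le\eta$, then
\[
\Lc^KV(\hat x)\le-\norm x^{-p}\ \text{ in case (i)},\qquad
\Lc^KV(\hat x)\ge\norm x^{-p}\ \text{ in cases (ii) and (iii)}.
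\]
\end{Pro}

\begin{proof}
For $y\ge0$ we have $\norm{M_ty}=\langle M_t^{\top}\one,y\rangle$. For $t\le T$,
the entries of $M_t^\top\one$ lie in $[e^{-\kappa T},e^{\kappa T}]$. We may
therefore differentiate under the expectation. Thus $V$ is smooth on
$(\R^d_+\setminus\{0\})\times E$ and, using also \eqref{eq:size},
\begin{equation}\label{eq:der}
|V(y,\xi')-V(y,\xi)|+\norm y\,|\partial_iV(y,\xi)|
+\norm y^2|\partial_i^2V(y,\xi)|\le C\norm y^{-p}.
\end{equation}
The Markov property gives $\EE_\xi V(M_sy,\sigma_s)=4\int_s^{s+T}u_t(y,\xi)\,dt$.
Differentiating at $s=0$, we get
\[
\Lc_0V=4(u_T-u_0).
\]
So $\norm y^p\Lc_0V$ is bounded, is at most $-2$ in case (i), and is at least
$2$ in the other cases.

We now compare the three generators. Since
$\norm{F^\xi(x)-A^\xi x}\le C\norm x^2$, inequality \eqref{eq:der} yields
\begin{equation}\label{eq:err1}
|\Lc V-\Lc_0V|(\hat x)\le C\norm x^{-p}\big(\norm x+\norm{Q(x)-Q(0)}\big).
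\end{equation}
Suppose that $K\norm x\ge2/\alpha$. Infections and recoveries move $x$ by at
most $1/(\alpha K)\le\norm x/2$, so they cannot lead to $0$. They occur at rate
at most $CK\norm x$. By Taylor's formula and \eqref{eq:der},
\begin{equation}\label{eq:err2}
|\Lc^KV-\Lc V|(\hat x)\le CK\norm x\cdot K^{-2}\norm x^{-p-2}
=\frac{C\norm x^{-p}}{K\norm x}.
\end{equation}
Choose $a\ge2/\alpha$ large and $\eta$ small, so that the right-hand sides of
\eqref{eq:err1} and \eqref{eq:err2} are each at most $\norm x^{-p}/2$ when
$a/K\le\norm x\le\eta$. All the claims follow.
\end{proof}

For the upper bounds we need a positive drift away from the origin as well.

\begin{Cor}\label{cor:U}
Assume \eqref{eq:S}, in case (ii) or (iii). There is $U\in\Cc^1(\hX_+)$ such
that $U-V$ is bounded on $\hX_+$ and, for large $K$, we have $\Lc^KU\ge c$ on
$\hX^K\cap\{\norm x\ge a/K\}$.
\end{Cor}

\begin{proof}
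Let $R$ be the maximum of $V$ on $\hX\cap\{\norm x\ge\eta\}$. By
\eqref{eq:size}, there is $\delta\in(0,\eta)$ such that $V\ge R+1$ on
$\{0<\norm x\le\delta\}$. Take a convex $\Cc^1$ function $\Phi$ with $\Phi=0$ on
$(-\infty,R]$ and $\Phi'=1$ on $[R+1,\infty)$. By convexity and Proposition
\ref{pro:V},
\[
\Lc^K\Phi(V)\ge\Phi'(V)\,\Lc^KV\ge\ind{\norm x\le\delta}
\qquad\text{when }\norm x\ge a/K .
\]
In both cases $0$ is linearly accessible, so Lemma \ref{lem:w} provides a
function $w$ for this $\delta$. By \eqref{eq:cvgen}, there is $\varepsilon>0$
such that, for large $K$, we have $\varepsilon|\Lc^Kw|\le1/2$ everywhere and
$\Lc^Kw\ge1$ on $\{\norm x\ge\delta\}$. Then $U=\Phi(V)+\varepsilon w$ is
suitable, with $c=\min(1/2,\varepsilon)$.
\end{proof}

\begin{Rem}
If $Q$ is constant, as in the introduction, Lemma \ref{lem:w} is unnecessary and
one can take $U=V$. Indeed $\nabla V\le0$, so \eqref{eq:S} gives
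$\Lc V\ge\Lc_0V$ on all of $\hX_+$, and only the error \eqref{eq:err2} remains.
\end{Rem}

\section{Main results}\label{sec:main}

\subsection{Asymptotics of the extinction time}

We start with the lower bound. It includes a bound, uniform in $K$, on the
probability of a macroscopic outbreak.

\begin{The}\label{th:lower}
Assume $\Lambda>0$ and let $0<p<p^*$. There are $\eta,C_1,C_1'>0$ such that, for
large $K$, all $\hat x=(x,\xi)\in\hX^K_+$ and all $t\ge0$,
\[
\PP_{\hat x}(\bar\tau^K_\eta<\infty)\ge e^{-C_1'(K\norm x)^{-p}},\qquad
\PP_{\hat x}(\tau^K>t)\ge e^{-C_1'(K\norm x)^{-p}}\,e^{-C_1t/K^p}.
\]
\end{The}

The persistent and non-persistent upper bounds have the same proof, so we state
them together.

\begin{The}\label{th:upper}
Assume \eqref{eq:S}. If $\Lambda>0$ and $p^*<\infty$, fix $p>p^*$ and put
$s_K=K^p$. If $\Lambda<0$, put $s_K=\log K$. For large $K$, all
$\hat x\in\hX^K_+$ and all $t\ge0$,
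\[
\PP_{\hat x}(\tau^K>t)\le e^{1-ct/s_K}.
\]
\end{The}

These two statements contain Theorems 4.1, 4.6 and 4.9 of \cite{PS}. In view of
\eqref{eq:n}, they give Theorem \ref{th:intro1}, the bounds on the mean being
obtained by integration in $t$.

\subsection{Limit of the quasi-stationary distributions}

The chain is irreducible on $\hX^K_+$. Indeed, by Assumption \ref{ass:B}, we
have $b_i(x,\xi)>0$ as soon as $x_j>0$ for some $j$ with
$\partial_jb_i(0,\xi)>0$. So infections lead from any $x\ne0$ to $\one$,
recoveries lead from $\one$ to any $x$, and switches connect all environments.
By the Perron--Frobenius theorem (see \cite{MV}), there are a unique law $\mu^K$
on $\hX^K_+$ and a unique $\lambda^K>0$ such that
\begin{equation}\label{eq:qsd}
\mu^K(\Lc^Kf)=-\lambda^K\mu^K(f)
\qquad\text{for every $f$ vanishing on the extinction set.}
\end{equation}
This law is the QSD. Under $\PP_{\mu^K}$, the time $\tau^K$ is exponential with
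rate $\lambda^K$. We regard $\mu^K$ as a law on the compact space $\hX$.

\begin{The}\label{th:qsd}
Assume $\Lambda>0$.
\begin{enumerate}
\item For each $p\in(0,p^*)$ and large $K$, we have $\lambda^K\le CK^{-p}$ and
$\int\norm x^{-p}\,d\mu^K\le C$.
\item Every weak limit point of $(\mu^K)$ is a persistent stationary law of
$\hat X$, and satisfies the same moment bounds.
\item Under \eqref{eq:S}, $\log\lambda^K/\log K\to-p^*$.
\item If Assumption \ref{ass:C} holds and $Q$ is constant, then $\mu^K\to\mu^*$
weakly.
\end{enumerate}
\end{The}

\begin{Pro}\label{pro:qsd0}
If $\Lambda<0$ and \eqref{eq:S} holds, then $\mu^K(\cdot\times E)\to\delta_0$
weakly.
\end{Pro}

These statements contain Proposition 4.10, Theorem 4.11 and Proposition 4.13 of
\cite{PS}, and hence Theorem \ref{th:intro2}.

\section{Perspectives}\label{sec:persp}

Our argument needs $\Lc_0V$ to have a strict sign, so it does not cover
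$\Lambda=0$ or the exponent $p=p^*$ itself. To decide whether the mean
extinction time is exactly of order $K^{p^*}$, one could try to replace $V$ by a
homogeneous solution of $\Lc_0V=0$ and to absorb the errors \eqref{eq:err1} and
\eqref{eq:err2} by corrections of neighbouring degrees. This would presumably
require a modulus of continuity for $Q$ at $0$. We do not pursue it here.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:g}}\label{sec:proofg}

Let $m_p(t)=\sup_{\theta,\xi}\EE_\xi\norm{M_t\theta}^p$. The function $\log m_p$
is subadditive by the Markov property, and $|\log m_p(t)|\le|p|\kappa t$. Hence
$t^{-1}\log m_p(t)$ converges to its infimum, which we call $g(p)$. All the
probabilities $\PP_\xi(\sigma_d=\xi')$ are positive, so \eqref{eq:harnack} and
the Markov property at time $d$ give
\[
\EE_\xi\norm{M_{d+t}\theta}^p\asymp\sum_{\xi'\in E}\EE_{\xi'}\norm{M_t\one}^p .
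\]
The right-hand side does not involve $(\theta,\xi)$. So the left-hand side is
comparable to $m_p(d+t)$, which proves the uniform convergence. Clearly
$g(0)=0$, and $g$ is convex by H\"older's inequality.

Jensen's inequality and \eqref{eq:Lambda} give $g(p)\ge p\Lambda$. Given
$\varepsilon>0$, fix $t$ such that
$|\EE_\xi\log\norm{M_t\theta}-\Lambda t|\le\varepsilon t$ for all
$(\theta,\xi)$. Since $\log\norm{M_t\theta}$ is bounded by \eqref{eq:kappa}, we
have, as $p\to0$,
\[
g(p)\le\frac1t\log m_p(t)\le p\Lambda+\varepsilon|p|+O(p^2).
\]
Thus $g'(0)=\Lambda$. If $\Lambda>0$, the convex function $p\mapsto g(-p)$
vanishes at $0$ with negative slope. This gives $p^*>0$ and the stated signs.

If $p^*<\infty$, then $\EE_\xi\norm{M_t\one}^{-p}\to\infty$ for $p>p^*$, so $0$
is linearly accessible. Conversely, take a product $M$ with $\norm{M\one}<1/2$,
and let $s$ be its total duration. Since $Q(0)$ is irreducible, from any initial
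state the chain $\sigma$ has positive probability of following the switching
sequence of $M$ on $[0,s]$, except on a set of times of arbitrarily small
measure. By Gr\"onwall's lemma, there is $\varepsilon>0$ such that
$\PP_\xi(\norm{M_s\one}<1/2)\ge\varepsilon$ for all $\xi$. On this event, $M_s$
at least halves the norm of every nonnegative vector. The Markov property then
gives $\EE_\xi\norm{M_{ns}\theta}^{-p}\ge(2^p\varepsilon)^n$, so $g(-p)>0$ for
large $p$. \qed

\subsection{Proof of Theorem \ref{th:lower}}

Take $V,a,\eta$ from Proposition \ref{pro:V}, in case (i). By \eqref{eq:size},
there is $\beta>0$, independent of $K$, such that $V\ge\beta K^p$ on $\Bc^K_a$.
Define
\[
h=\Big(1-\frac V{\beta K^p}\Big)_+\ \text{ on }\hX^K_+,\qquad
h=0\ \text{ on the extinction set}.
\]
Then $0\le h\le1$, and $h(\hat x)\ge1-C_0(K\norm x)^{-p}$ on $\hX^K_+$ for some
constant $C_0$.

Where $h=0$, we have $\Lc^Kh\ge0$. Where $h>0$, we have $\norm x\ge a/K$ and
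$\Lc^Kh\ge-\Lc^KV/(\beta K^p)$. The last quantity is nonnegative if
$\norm x\le\eta$. If $\norm x>\eta$, it is at least $-CK^{-p}$, while $h\ge1/2$
for large $K$. Hence, for some constant $C_1$,
\[
\Lc^Kh\ge-C_1K^{-p}\,h\,\ind{\norm x>\eta}\qquad\text{on }\hX^K .
\]
So $h(\hat X^K_{t\wedge\bar\tau^K_\eta})$ and $e^{C_1t/K^p}h(\hat X^K_t)$ are
submartingales. Since $h\le1$ and $h(\hat X^K_t)=0$ from the finite time
$\tau^K$ on, we obtain
\begin{equation}\label{eq:h}
\PP_{\hat x}(\bar\tau^K_\eta<\infty)\ge h(\hat x),\qquad
\PP_{\hat x}(\tau^K>t)\ge h(\hat x)\,e^{-C_1t/K^p}.
\end{equation}

Let $a'=(2C_0)^{1/p}$. If $K\norm x\ge a'$, then $h(\hat x)\ge1/2$ and
$h(\hat x)\ge e^{-2C_0(K\norm x)^{-p}}$, because $1-v\ge e^{-2v}$ on $[0,1/2]$.
If $K\norm x<a'$, apply Lemma \ref{lem:layer} with $a'$ and the strong Markov
property at $\bar\tau^K_{a'/K}$. This gives \eqref{eq:h} with $c/2$ in place of
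$h(\hat x)$, and $c/2\ge e^{-C(K\norm x)^{-p}}$ with $C=(a')^p\log(2/c)$. The
theorem follows in both cases. \qed

\subsection{Proof of Theorem \ref{th:upper}}

Take $U$ from Corollary \ref{cor:U}. Since $1/K\le\norm x\le d$ on $\hX^K_+$,
\eqref{eq:size} gives $|U|\le Cs_K$ there. Let $\zeta$ be the first time at
which $\norm{X^K}<a/K$. Started in $\hX^K_+$, the chain is in $\Bc^K_a$ at time
$\zeta$, because it cannot jump to $0$ from $\{\norm x\ge a/K\}$. By Dynkin's
formula,
\[
c\,\EE_{\hat x}(t\wedge\zeta)\le\EE_{\hat x}U(\hat X^K_{t\wedge\zeta})-U(\hat x)
\le Cs_K ,
\]
so $\EE_{\hat x}\zeta\le Cs_K$. Let $m=\max_{\hat x}\EE_{\hat x}\tau^K$, which is
finite. By Lemma \ref{lem:layer}, extinction occurs by time $\zeta+1$ with
probability at least $c$. The strong Markov property thus gives
\[
m\le Cs_K+1+(1-c)m ,
\]
whence $m\le Cs_K$. Markov's inequality gives $\PP_{\hat x}(\tau^K>em)\le1/e$
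for every $\hat x$. Iterating, we get
$\PP_{\hat x}(\tau^K>t)\le e^{1-t/(em)}$. \qed

\subsection{Proof of Theorem \ref{th:qsd} and Proposition \ref{pro:qsd0}}

The next lemma holds whatever the sign of $\Lambda$.

\begin{Lem}\label{lem:inv}
If $\mu$ is a weak limit point of $(\mu^K)$, then its restriction $\mu_+$ to
$\hX_+$ is invariant for $(P_t)$.
\end{Lem}

\begin{proof}
Taking $f=\ind{x\ne0}$ in \eqref{eq:qsd} shows that
$\lambda^K\le\max_{i,\hat x}r_i(\hat x)$. So $\mu^K\to\mu$ and
$\lambda^K\to\lambda<\infty$ along some subsequence. Let $\mathcal H$ be the set
of functions in the domain of $\Lc$ that vanish on the extinction set. By
\eqref{eq:cvgen} and \eqref{eq:qsd},
\[
\mu(\Lc f)=-\lambda\,\mu(f)
\]
for $f\in\mathcal H\cap\Cc^1(\hX)$. This extends to all $f\in\mathcal H$:
approximate $f$ by $f_n$ as in Lemma \ref{lem:core}, and replace $f_n(x,\xi)$ by
$f_n(x,\xi)-f_n(0,\xi)$. As $P_t$ preserves $\mathcal H$, we get
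$\frac{d}{dt}\mu(P_tf)=-\lambda\mu(P_tf)$. Hence
$\mu_+(P_tf)=e^{-\lambda t}\mu_+(f)$ for $f\in\mathcal H$. These functions
determine finite measures on $\hX_+$, and the PDMP never leaves $\hX_+$ by
\eqref{eq:growth}. Therefore $\mu_+P_t=e^{-\lambda t}\mu_+$. Comparing total
masses gives $\lambda=0$ or $\mu_+=0$, and in either case $\mu_+P_t=\mu_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:qsd}]
Let $0<p<p^*$. Since $\PP_{\mu^K}(\tau^K>t)=e^{-\lambda^Kt}$, letting
$t\to\infty$ in Theorem \ref{th:lower} gives $\lambda^K\le C_1K^{-p}$. Under
\eqref{eq:S}, Theorem \ref{th:upper} likewise gives $\lambda^K\ge cK^{-p'}$ for
each $p'>p^*$. This proves item 3.

Take $V$ and $a$ from Proposition \ref{pro:V}, in case (i), and set $V=0$ on the
extinction set. We have $0\le V\le CK^p$ on $\hX^K$, and the jump rates are
bounded on $\Bc^K_a$. Together with Proposition \ref{pro:V}, this gives
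\[
\norm x^{-p}\le-\Lc^KV+C+CK^p\,\one_{\Bc^K_a}\qquad\text{on }\hX^K_+ .
\]
By Lemma \ref{lem:layer},
$c\,\mu^K(\Bc^K_a)\le\PP_{\mu^K}(\tau^K\le1)\le\lambda^K$. Integrating the last
display against $\mu^K$ and using \eqref{eq:qsd}, we find
\[
\int\norm x^{-p}\,d\mu^K\le\lambda^K\mu^K(V)+C+CK^p\lambda^K
\le C+CK^p\lambda^K\le C .
\]
This completes item 1. The function $\norm x^{-p}$, set equal to $+\infty$ at
$0$, is lower semicontinuous, so the bound passes to every limit point $\mu$. In
particular $\mu=\mu_+$, and Lemma \ref{lem:inv} gives item 2. Item 4 follows
from item 2, Theorem \ref{th:BS} and the compactness of $\hX$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:qsd0}]
By Lemma \ref{lem:inv} and compactness, it is enough to show that $\hat X$ has
no persistent stationary law. Take $U$ from Corollary \ref{cor:U}, in case
(iii). Letting $K\to\infty$ there gives $\Lc U\ge c$ on $\hX_+$. By
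\eqref{eq:growth}, the PDMP started at $\hat x\in\hX_+$ stays in a fixed compact
subset of $\hX_+$ up to time $1$. Dynkin's formula therefore applies, and
\[
\EE_{\hat x}\big[U(\hat X_1)-U(\hat X_0)\big]\ge c .
\]
By \eqref{eq:size} and \eqref{eq:growth}, $U$ is bounded below and
$|U(\hat X_1)-U(\hat X_0)|\le C$. If $\nu$ were a persistent stationary law, we
would have
\[
\EE_\nu\big[U(\hat X_1)\wedge N-U(\hat X_0)\wedge N\big]=0
\qquad\text{for all }N .
\]
Dominated convergence as $N\to\infty$ would then give $0\ge c$, a contradiction.
\end{proof}

\section{Appendix: proof of Lemma \ref{lem:core}}

The semigroup $(S_t)$ is strongly continuous on $\Cc(\hX)$. The subspace
$\Cc^1(\hX)$ is dense, lies in the domain of $\Dc$, and is preserved by $S_t$
because the flows are $\Cc^1$. Such a subspace is a core for $\Dc$
\cite[Chapter 1, Proposition 3.3]{EK}. The operator $\Qc$ is bounded, so
$\Dc+\Qc$ generates a strongly continuous semigroup, with the same domain and
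the same cores \cite[Section III.1]{EN}. Writing
$\Dc+\Qc=(\Dc-\bar q)+(\Qc+\bar q)$, we see that this semigroup solves
\[
P_tf=e^{-\bar qt}S_tf+\int_0^te^{-\bar qs}S_s(\Qc+\bar q)P_{t-s}f\,ds .
\]
The semigroup of the PDMP solves the same equation: propose switches at the
times of a Poisson process of rate $\bar q$, and condition on the first one. By
Gr\"onwall's lemma, the two semigroups coincide. \qed

\end{document}
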